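# Unitary units in modular group algebras, by way of involutions and squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a $p$-group and $KG$ a group algebra of characteristic $p$. Bovdi and Kovács determined when the unitary subgroup of $KG$ is normal in the group of normalized units (for $K$ a field and $G$ locally finite), and when every bicyclic unit of $KG$ is unitary. Their first proof rests on the classification of normal group rings. Their second rests on a long case analysis and a search of a computer library of $2$-groups.

We derive both theorems, in full generality, from one short lemma on involutions. The exceptional groups of the second theorem are found by a parity count in a vector space of dimension at most $4$.

## 1. Introduction

Let $K$ be a commutative ring with $1$ and $G$ a group. Write $a\mapsto a^*$ for the $K$-linear anti-automorphism of $KG$ which inverts the elements of $G$, and $V(KG)$ for the group of units of augmentation $1$. A unit $u$ is *unitary* if $u^*=u^{-1}$. The unitary elements of $V(KG)$ form a subgroup $V_*(KG)$, which contains $G$.

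Our aim is to give short proofs of the two theorems of Bovdi and Kovács [4]. The first is the modular counterpart of a result of A. A. Bovdi and Sehgal [2] on integral group rings.

**Theorem 1.1.** *Suppose that $K$ is a field of characteristic $p>0$ and $G$ is a nonabelian locally finite $p$-group. Then $V_*(KG)$ is normal in $V(KG)$ exactly when $p=2$ and $G=E\times H$, where $E$ is elementary abelian and $H$ is of one of these types:*

*(i) $H=A\rtimes\langle h\rangle$, where $h$ has order $2$ and inverts every element of the abelian $2$-group $A$, and $H$ has no direct factor of order $2$;*

*(ii) $H$ is an extraspecial $2$-group, or the central product of one with $C_4$.*

Here $C_4$ is cyclic of order $4$, and $Q_8$ will be the quaternion group of order $8$. A $2$-group, finite or not, is *extraspecial* if its centre, commutator subgroup and Frattini subgroup coincide and have order $2$. We put $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.

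The second theorem is about the *bicyclic units* of Ritter and Sehgal [9]. These are the elements
$$u_{g,h}=1+(g-1)h\bar g ,$$
where $g,h\in G$, the order of $g$ is finite, and $\bar g$ is the sum of the elements of $\langle g\rangle$.

**Theorem 1.2.** *Suppose that $K$ is a commutative ring of prime characteristic $p$ and $G$ is a nonabelian $p$-group. Then every bicyclic unit of $KG$ is unitary exactly when $p=2$ and $G=E\times H$, where $E$ is elementary abelian and $H$ is of one of these types:*

*(i) $H$ has an abelian subgroup $A$ of index $2$ which is inverted elementwise by an element outside $A$;*

*(ii) $H$ is an extraspecial $2$-group, or the central product of one with $C_4$;*

*(iii) $H$ is $Q_8\times C_4$ or $Q_8\times Q_8$;*

*(iv) $H$ is the central product of $\langle x,y\mid x^4=y^4=1,\ x^2=[y,x]\rangle$ and $Q_8$ in which $x^2y^2$ is identified with the involution of $Q_8$;*

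*(v) $H$ is one of the groups*
$$H_{32}=\langle x,y,u\mid x^4=y^4=1,\ x^2=[y,x],\ y^2=u^2=[u,x],\ x^2y^2=[u,y]\rangle,$$
$$\begin{aligned}H_{245}=\langle x,y,u,v\mid{}& x^4=y^4=[v,u]=1,\ x^2=v^2=[y,x]=[v,y],\\ &y^2=u^2=[u,x],\ x^2y^2=[u,y]=[v,x]\rangle .\end{aligned}$$

In [4], Theorem 1.1 is deduced from the classification of normal group rings by A. A. Bovdi, Gudivok and Semirot [1]. For Theorem 1.2, that paper inspects the groups of order dividing $16$ and classifies the possible two-generator subgroups. It then treats separately the groups of exponent greater than $4$, those with a large Frattini subgroup, and those with a noncentral involution. Its last step is a list which O'Brien extracted from the library [8] of groups of order dividing $128$. The same groups reappear in [5], and the list is used again in [3]. We know of no earlier proof which does without it.

None of this is needed here. Lemma 2.2 describes the groups in which a noncentral involution exists and each involution centralizes or inverts each element of order greater than $2$. Applied directly, it gives Theorem 1.1. Applied to $G/\langle g^2\rangle$, where $\langle g\rangle$ is a non-normal cyclic subgroup of *least order*, it replaces the case analysis for Theorem 1.2. A parity count then replaces the computer search.

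The only classification we quote is the theorem of Dedekind and Baer [10, 5.3.7], in this form:

**(D)** *If every cyclic subgroup of a nonabelian $p$-group is normal, then $p=2$ and the group is the direct product of $Q_8$ and an elementary abelian group. In particular, it has exactly one nontrivial square.*

As in [4], we divide Theorem 1.2 into a statement about rings and a statement about groups. Call a $2$-group $G$ *admissible* if, for all $g,h\in G$, the subgroup $\langle g^2\rangle$ is normal in $G$ and contains at least one of
$$[g,h],\qquad h^2,\qquad (gh)^2 .$$
These are the "good" groups of [4]. The next two lemmas correspond to the lemmas with the same numbers there, and are proved afresh in Sections 3 and 4.

**Lemma 1.3.** *Let $K$ and $G$ be as in Theorem 1.2, and suppose that $h$ does not normalize $\langle g\rangle$. Then $u_{g,h}$ is unitary if and only if $p=2$, $h$ normalizes $\langle g^2\rangle$, and $h^2$ or $(gh)^2$ lies in $\langle g^2\rangle$.*

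**Lemma 1.4.** *A nonabelian $2$-group is admissible if and only if it is $E\times H$, with $E$ elementary abelian and $H$ of one of the types (i)–(v) of Theorem 1.2.*

## 2. Normality of the unitary subgroup

We first turn normality into a condition on single group elements. The criterion involving $xx^*$ in the following proof comes from [2], and the passage to $aa^*=a^*a$ from [4].

**Lemma 2.1.** *For $K$ and $G$ as in Theorem 1.1, $V_*(KG)$ is normal in $V(KG)$ if and only if $g+g^{-1}$ is central in $KG$ for every $g\in G$.*

*Proof.* If $x\in V(KG)$ and $y\in V_*(KG)$, then
$$(x^{-1}yx)(x^{-1}yx)^*=x^{-1}y\,xx^*\,y^{-1}(x^*)^{-1},$$
and this is $1$ precisely when $y$ commutes with $xx^*$. Since $G\le V_*(KG)$, normality is equivalent to $xx^*$ being central for all $x\in V(KG)$.

Assume this holds, and put $a=(g-1)h$ with $g,h\in G$. As $G$ is a locally finite $p$-group, the augmentation ideal is nil, so $x=1+a\in V(KG)$. Now $x^*x=x^{-1}(xx^*)x=xx^*$, whence $aa^*=a^*a$. This reads
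$$2-g-g^{-1}=h^{-1}(2-g-g^{-1})h,$$
so $g+g^{-1}$ is central. Conversely, each $xx^*$ is a linear combination of $1$ and elements of the form $gh^{-1}+(gh^{-1})^{-1}$. ∎

The next lemma drives both theorems. The last paragraph of its proof is close to the argument for [4, Lemma 4.13].

**Lemma 2.2.** *Let $X$ be a group with a noncentral involution, and let $S=\{x\in X\mid x^2\ne1\}$. Suppose that each involution of $X$ centralizes or inverts each element of $S$. Then one of the following holds:*

*(a) the noncentral involutions form the nontrivial coset of a subgroup of index $2$;*

*(b) $X$ has exactly one nontrivial square, and some noncentral involution commutes with an element of $S$.*

*Proof.* For a noncentral involution $t$, let $J_t$ be the set of involutions which do not commute with $t$. If $h\in S$ does not commute with $t$, then $t$ inverts $h$, so $th\in J_t$. Hence
$$X\setminus C_X(t)\subseteq J_t\cup tJ_t ,$$
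and in particular $J_t$ is not empty.

Suppose that $t$ can be chosen with $S\cap C_X(t)$ nonempty. Take any $c\in S\cap C_X(t)$ and any $u\in J_t$. The elements $c$ and $tc$ have the same square, so both lie in $S$. If $u$ centralized both, or inverted both, it would centralize $t$. So, after interchanging $c$ and $tc$ if necessary, $u$ inverts $c$ and centralizes $tc$. Then $tc=t^uc^{-1}$, that is,
$$c^2=(tu)^2 .$$
Here $c$ and $u$ were arbitrary, and every element of $S$ outside $C_X(t)$ has the form $tu$. Thus all elements of $S$ have the same square, and (b) holds.

Otherwise every noncentral involution inverts every element of $S$. The set $S$ is nonempty because $X$ is nonabelian. So the noncentral involutions all lie in one nontrivial coset $tA$ of $A=C_X(S)$. If $h\in S$, then $h=t\cdot th$ is a product of two of them, so $h\in A$. All the remaining elements are central, and so lie in $A$ too. This gives (a). ∎

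We shall use the following remark for groups with a subgroup $A$ of index $2$. For $t\notin A$ and $a\in A$, the equation $(ta)^2=t^2$ says that $a^t=a^{-1}$. Therefore:

**(R)** *An element outside $A$ inverts $A$ elementwise if and only if all elements outside $A$ have the same square. In that case $A$ is abelian.*

Write $\Phi(G)$ for the subgroup generated by the squares in $G$. In a nilpotent $2$-group this is the Frattini subgroup. Call $H$ *reduced* if all its central involutions lie in $\Phi(H)$. Such a group has no direct factor of order $2$. The following routine facts are taken from [4, Lemmas 2.3 and 4.2]; we include the proofs.

**Lemma 2.3.** *Every group $G$ is $E\times H$ with $E$ an elementary abelian $2$-group and $H$ reduced. A nonabelian reduced group with exactly one nontrivial square is of type (ii).*

*Proof.* Put $\Phi=\Phi(G)$ and $\Omega=\{z\in Z(G)\mid z^2=1\}$. Choose a complement $E$ to $\Omega\cap\Phi$ in $\Omega$, and a complement $H/\Phi$ to $E\Phi/\Phi$ in the elementary abelian group $G/\Phi$. Then $G=E\times H$ and $\Phi(H)=\Phi$. The central involutions of $H$ lie in $\Omega\cap H=\Omega\cap\Phi$, so $H$ is reduced.

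Now let $H$ be nonabelian and reduced, with $c$ its only nontrivial square. Then $c$ is a central involution and $H'=\Phi(H)=\langle c\rangle$. The centre $Z$ of $H$ has exponent at most $4$ and no involution other than $c$, so it is cyclic of order $2$ or $4$. Let $M/\langle c\rangle$ be a complement to $Z/\langle c\rangle$ in $H/\langle c\rangle$. Then $H=MZ$, and $M$ is nonabelian with centre $M\cap Z=\langle c\rangle$. So $M$ is extraspecial. ∎

*Proof of Theorem 1.1.* Suppose that $V_*(KG)$ is normal, and write $G=E\times H$ as in Lemma 2.3. By Lemma 2.1, an element $g$ with $g^2\neq1$ has no conjugates other than $g$ and $g^{-1}$. If $H$ has no noncentral involution, then all its cyclic subgroups are normal and (D) applies. If it has one, then $p=2$ and Lemma 2.2 applies to $H$. Thus $p=2$, and either $H$ is as in Lemma 2.2(a) or $H$ has exactly one nontrivial square. These alternatives give (i) by (R), and (ii) by Lemma 2.3.

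Conversely, let $p=2$ and let $G=E\times H$ be as in the theorem. If $g^2=1$, then $g+g^{-1}=0$. If $g^2\ne1$, then $g\in E\times A$ in case (i), while $G'=\langle g^2\rangle$ has order $2$ in case (ii). Either way, each conjugate of $g$ is $g$ or $g^{-1}$. So $g+g^{-1}$ is always central, and Lemma 2.1 finishes the proof. ∎

## 3. Bicyclic units and double cosets

*Proof of Lemma 1.3.* Put $C=\langle g\rangle$, $N=\langle g^2\rangle$ and $a=(g-1)h\bar g$. Since $a^2=0$, the unit $u_{g,h}=1+a$ is unitary if and only if $a^*=-a$. As $h$ does not normalize $C$, the cosets $ghC$ and $hC$ are distinct. The coefficients of $a$ are $1$ on $ghC$, $-1$ on $hC$, and $0$ elsewhere.

Suppose that $a^*=-a$. Applying $*$ to $ag=a$ gives $g^{-1}a=a$. So $h$, $gh$ and $g^2h$ have the same coefficient in $a$. It follows that $-1=1$ in $K$, so $p=2$. It also follows that $g^2h\in hC\cup ghC$, and since $gh\notin hC$ we must have $g^2h\in hC$. Thus $N^h$ lies in $C\cap C^h$, which is a proper subgroup of the cyclic $2$-group $C$. Hence $N^h=N$.

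For both implications we may therefore assume that $p=2$ and that $N$ is normal in $\langle g,h\rangle$. Then $hC\cup ghC$ is the double coset $ChC$, and $a$ is the sum of its elements. So $a^*=-a$ if and only if $h^{-1}\in ChC$. This means that $h^{-1}$ is congruent modulo $N$ to one of
$$h,\qquad ghg,\qquad gh,\qquad hg .$$
The last two would give $g\equiv h^{-2}$, and then $h$ would normalize $C$. The first two say that $h^2\in N$ and that $(gh)^2\in N$, respectively. ∎

*Deduction of Theorem 1.2 from Lemmas 1.3 and 1.4.* If $h$ normalizes $\langle g\rangle$, then $h$ commutes with $\bar g$, so $u_{g,h}=1$. If $p$ is odd, (D) provides a pair with $h$ not normalizing $\langle g\rangle$, and Lemma 1.3 shows that $u_{g,h}$ is not unitary.

If $p=2$, then $h$ normalizes $\langle g\rangle$ precisely when $[g,h]\in\langle g^2\rangle$, and in that case it normalizes $\langle g^2\rangle$ as well. So, by Lemma 1.3, all bicyclic units are unitary if and only if $G$ is admissible. Now apply Lemma 1.4. ∎

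## 4. Admissible groups

It remains to prove Lemma 1.4. In this section, (i)–(v) are the types of Theorem 1.2. Whenever $\Phi(G)$ is central and elementary abelian, commutation is bilinear and
$$[g,h]=g^2h^2(gh)^2 .\tag{1}$$

*Proof that the listed groups are admissible.* Let $G=E\times H$. In case (i), every subgroup of $B=E\times A$ is normal in $G$. So each $\langle g^2\rangle$ is normal, and $[g,h]\in\langle g^2\rangle$ when $g\in B$. If $g\notin B$, then one of $h$ and $gh$ lies outside $B$, and by (R) its square is $g^2$.

In the other cases we claim that $\Phi=\Phi(G)$ is central and elementary abelian of order at most $4$, and that all involutions are central if $|\Phi|=4$. This will suffice. Indeed, $\langle g^2\rangle$ is then always normal, and $|\Phi:\langle g^2\rangle|\le2$ for noncentral $g$. So if $\langle g^2\rangle$ contains neither $h^2$ nor $(gh)^2$, it contains their product, and hence $[g,h]$ by (1).

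The claim is clear for (ii) and (iii). In (iv), $y$ inverts $x$, and $\Phi=\langle x^2,y^2\rangle$ is central. The noncentral elements of the first factor have square $x^2$ or $y^2$, and those of the second have square $x^2y^2$. So there is no noncentral involution.

In (v), the relations say that $y$ inverts $x$, that $x$ inverts $u$, and (in $H_{245}$) that $y$ inverts $v$. It follows that $x^2$ and $y^2$ commute with all the generators. Modulo $\langle x^2,y^2\rangle$ the generators commute and have trivial squares. Thus $\Phi=\langle x^2,y^2\rangle$, and
$$|H_{32}|\le32,\qquad |H_{245}|\le64 .\tag{2}$$
By (1), the squares of the nontrivial coset representatives modulo $\Phi$ are as follows (for $H_{32}$, omit the words involving $v$).

| square | representatives |
|---|---|
| $x^2$ | $x,\ v,\ xu,\ xyu,\ xyv$ |
| $y^2$ | $y,\ u,\ xy,\ yv,\ xyuv$ |
| $x^2y^2$ | $xv,\ yu,\ uv,\ xuv,\ yuv$ |

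So if $|\Phi|=4$, every involution of $H$ lies in $\Phi$. This proves the claim. ∎

The other implication takes two lemmas.

**Lemma 4.1.** *Let $H$ be a nonabelian admissible group. Then $H$ is of type (i), or $H$ has exactly one nontrivial square, or $\Phi(H)\cong C_2\times C_2$ and all involutions of $H$ are central.*

*Proof.* By (D), we may assume that $H$ has a non-normal cyclic subgroup. Choose one of least order, say $\langle g\rangle$, and put $N=\langle g^2\rangle$ and $X=H/N$. Then $gN$ is a noncentral involution of $X$. If $t^2\in N$ and $h^2\notin N$, admissibility puts $[t,h]$ or $(th)^2$ in $N$. So $X$ satisfies the hypotheses of Lemma 2.2.

If $tN$ is a noncentral involution, then $\langle t\rangle$ is not normal in $H$, so the order of $t$ is at least that of $g$. Hence
$$\langle t^2\rangle=N\quad\text{whenever $tN$ is a noncentral involution of $X$.}\tag{3}$$

We next show that $|N|\le2$. Take $h$ with $[g,h]\notin N$. One of $h$ and $gh$, call it $k$, has its square in $N$. Then $kN$ is an involution which does not commute with $gN$, and so $(gk)^2\ne1$. By (3), we may replace $k$ by an odd power so that $k^2=g^{-2}$. Now $(gk)^g=kg=(gk)^{-1}$, so $g$ inverts an element $w$ of order $4$ in $\langle gk\rangle$.

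Suppose that $N$ has an element $c$ of order $4$. Being a power of $g$ and of $k$, it commutes with $g$ and $w$. So $wc$ has order at most $4$, which is less than the order of $g$, and therefore $\langle wc\rangle$ is normal. But $(wc)^g=w^{-1}c$ is neither $wc$ nor $(wc)^{-1}$. This contradiction shows that $|N|\le2$. Thus $N$ is central, and (3) becomes $t^2=g^2$.

If $X$ is as in Lemma 2.2(a), it follows that all elements of $H$ outside a subgroup of index $2$ have square $g^2$. By (R), $H$ is of type (i).

Suppose finally that $X$ is as in Lemma 2.2(b). If $N=1$ we are done. If $|N|=2$, then all involutions of $H$ are central, by the choice of $g$. Take $t,x\in H$ such that $tN$ is a noncentral involution, $[t,x]\in N$ and $x^2\notin N$. The only nontrivial square in $X$ is $x^2N$, which is therefore a central involution, and $\Phi(H)=N\langle x^2\rangle$. So $tx^2N$ is also a noncentral involution, and $(tx^2)^2=g^2=t^2$. As $[t,x^2]=[t,x]^2=1$, this gives $x^4=1$. Hence $\Phi(H)=N\times\langle x^2\rangle\cong C_2\times C_2$. ∎

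The last lemma takes the place of O'Brien's list. Viewing squaring as a quadratic map is classical (see Higman [6]), and the parity principle is the one behind the Chevalley–Warning theorem [11, Ch. I, §2]. The bound $|H|\le64$, obtained on the way, is a special case of a result of Blackburn [7, VIII.5.4], which is quoted for this purpose in [3].

**Lemma 4.2.** *Let $H$ be a nonabelian group in which $\Phi=\Phi(H)$ is central, is isomorphic to $C_2\times C_2$, and contains every involution. Then $H$ is of type (i), (iii), (iv) or (v).*

*Proof.* Regard $V=H/\Phi$ as a vector space over $\mathbb F_2$, of dimension $n\ge2$. Squaring induces a map $q:V\to\Phi$, and commutation induces a bilinear map $b$. By (1), $q(e+f)=q(e)q(f)b(e,f)$.

For each of the three involutions $w$, let $S_w=q^{-1}(w)$. These sets partition $V\setminus\{0\}$. Modulo $\langle w\rangle$, the map $q$ is a quadratic form with values in $\mathbb F_2$. So the characteristic function $\chi_w$ of $S_w\cup\{0\}$ is a polynomial of degree at most $2$ in the coordinates.

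A polynomial of degree less than $m$ has sum $0$ over $\mathbb F_2^m$, since each of its monomials omits a variable. We use this three times.

- For $w\ne w'$, the product $\chi_w\chi_{w'}$ is the characteristic function of $\{0\}$. So $V$ has no subspace of dimension $5$, and $n\le4$.
- If $n\ge3$, summing $\chi_w$ shows that $|S_w|$ is odd.
- If $n=4$, summing $\lambda\chi_w$ for each linear form $\lambda$ shows that the vectors in $S_w$ have sum $0$.

Choose $w$ with $|S_w|$ least, so that $|S_w|\le(2^n-1)/3$. If $n=3$, then $|S_w|=1$. If $n=4$, then $|S_w|$ is $3$ or $5$.

When $(n,|S_w|)$ is $(3,1)$ or $(4,3)$, the set $S_w\cup\{0\}$ is a subspace $R/\Phi$ of codimension $2$. The squares of the elements outside $R$ lie in the two-element coset $\Phi\setminus\langle w\rangle$. Applying (1) to $r\in R$ and $x\notin R$ gives $[r,x]\in\langle w\rangle$. Such $x$ generate $H$, so in these two cases
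$$[R,H]\le\langle w\rangle .\tag{4}$$

*Case $n=2$.* Let $H=\langle x,y\rangle\Phi$. By (1), the product of the involutions $x^2$, $y^2$, $(xy)^2$ is not $1$, so two of them are equal. Choose the notation so that $y^2=(xy)^2$. All elements outside $\langle x\rangle\Phi$ then have the same square, and $H$ is of type (i) by (R).

*Case $n=3$.* Here $R=\langle r\rangle\Phi$ with $r^2=w$.

Suppose first that $r$ is central, and choose $x,y$ generating $H$ modulo $R$. Replacing $y$ by $yr$ if necessary, we have $x^2=y^2$. If $(xy)^2\ne x^2$, replace $x,y$ by $xr,yr$: this multiplies $x^2$ and $y^2$ by $w$ and leaves $(xy)^2$ unchanged. Now $x^2=y^2=(xy)^2\ne w$, so $H=\langle x,y\rangle\times\langle r\rangle\cong Q_8\times C_4$.

If $r$ is not central, then $A=C_H(r)$ has index $2$ by (4). By (R), either $H$ is of type (i) or there are $x,y\notin A$ with $x^2\ne y^2$. In the latter case $[r,x]=[r,y]=w=x^2y^2$. All elements of $xR$ have square $x^2$, so $y\notin xR$. Thus $x,y,r$ generate $H$, and $xy\notin R$. So $(xy)^2$ is $x^2$ or $y^2$, and by symmetry we may take it to be $y^2$. With $u=yr$ we obtain
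$$[y,x]=x^2,\qquad u^2=y^2,\qquad [u,x]=x^2w=y^2,\qquad [u,y]=x^2y^2 .$$
Since $|H|=32$, it follows from (2) that $H\cong H_{32}$.

*Case $n=4$, $|S_w|=3$.* Here $R=Q\Phi$, where $Q=\langle r,s\rangle$ and $r^2=s^2=(rs)^2=w$, so that $Q\cong Q_8$. By (4), $h\mapsto([r,h],[s,h])$ is a homomorphism from $H$ to $\langle w\rangle\times\langle w\rangle$. It is already surjective on $Q$, and its kernel is $C=C_H(Q)$. Hence
$$H=QC,\qquad Q\cap C=\langle w\rangle,\qquad R\cap C=\Phi,\qquad |C|=16 .$$
Write $C=\langle x,y\rangle\Phi$. Two of $x^2$, $y^2$, $(xy)^2$ are equal, since all three lie in $\Phi\setminus\langle w\rangle$. Choose the notation so that $y^2=(xy)^2$; then $[y,x]=x^2$. If $x^2=y^2$, then $H=Q\times\langle x,y\rangle\cong Q_8\times Q_8$. Otherwise $x^2y^2=w$ and $C=\langle x,y\rangle$, so $H$ is of type (iv).

*Case $n=4$, $|S_w|=5$.* Let $\alpha$ and $\beta$ be the other two involutions. By the choice of $w$, we have $|S_\alpha|=|S_\beta|=5$. The vectors $e_1,\dots,e_5$ of $S_w$ have sum $0$. No proper nonempty subset of them has sum $0$, for otherwise so would its complement, and one of the two has at most two elements. Therefore the ten sums $e_i+e_j$ with $i<j$ are precisely the vectors of $S_\alpha\cup S_\beta$. Moreover $b(e_i,e_j)=q(e_i+e_j)$.

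Join $i$ to $j$ when this common value is $\alpha$. The resulting graph has five vertices and five edges. Each vertex has even degree, because $\prod_j b(e_i,e_j)=b(e_i,0)=1$. So the edges split into cycles of length at least $3$, and the graph is a pentagon. Number the $e_i$ around it, and choose
$$x\in e_3+e_4,\qquad y\in e_1+e_4,\qquad u\in e_3+e_5,\qquad v\in e_1+e_2 .$$
The products $xy,\ xu,\ yv,\ xv,\ yu,\ uv$ lie in the cosets $e_1+e_3,\ e_4+e_5,\ e_2+e_4,\ e_5,\ e_2,\ e_4$, respectively. Hence $x,y,u,v$ generate $H$, and
$$x^2=v^2=(xu)^2=\alpha,\qquad y^2=u^2=(xy)^2=(yv)^2=\beta,$$
$$(xv)^2=(yu)^2=(uv)^2=\alpha\beta .$$
By (1), these equations give the defining relations of $H_{245}$. Since $|H|=64$, it follows from (2) that $H\cong H_{245}$. ∎

*End of the proof of Lemma 1.4.* Let $G$ be nonabelian and admissible, and write $G=E\times H$ as in Lemma 2.3. The reduced group $H$ is also nonabelian and admissible, so Lemma 4.1 applies to it. The first alternative there is type (i), and the second gives type (ii) by Lemma 2.3. In the third, every involution is central and so lies in $\Phi(H)$, and Lemma 4.2 applies. This proves Lemma 1.4, and with it Theorem 1.2. ∎
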